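\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,hyperref}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}

\begin{document}
\title[Indispensable polynomials and minimal generation]{Indispensable polynomials and the complexity of minimal generation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Binomial ideals, toric ideals, Markov bases, indispensable binomials, computational complexity.}
\subjclass[2020]{13P10, 13F65, 68Q17}

\begin{abstract}
Let $I$ be an arbitrary polynomial ideal. We characterize the polynomials that occur in every generating set of $I$ made of polynomials of minimal support. This extends the criterion of Charalambous, Thoma and Vladoiu for indispensable binomials. It also finds the indispensable binomials of a binomial ideal in polynomial time from any generating set, binomial or not. We prove that deciding whether a pure binomial ideal is generated by indispensable binomials is EXPSPACE-complete for generators of degree at most three, and polynomial for degree at most two. Finally we prove that, unless $\mathrm{NP}=\mathrm{RP}$, a minimal Markov basis of a toric ideal cannot be computed in polynomial time from a given Markov basis.
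\end{abstract}
\maketitle

\section*{Introduction}

Throughout, $\K$ is a field and $R=\K[x_1,\ldots,x_n]$. We use the word \emph{binomial} for a polynomial with exactly two terms, and call it \emph{pure} if it has the form $x^{\bf u}-x^{\bf v}$. The ideals generated by binomials \cite{ES} include the toric ideals, whose generating sets of pure binomials are the Markov bases of algebraic statistics \cite{DS}. A binomial is \emph{indispensable} for a binomial ideal $I$ if a scalar multiple of it occurs in each binomial generating set of $I$. So $I$ has only one minimal binomial generating set, up to scalars, exactly when its indispensable binomials generate it.

For toric ideals, indispensable binomials can be found with Gr\"obner bases. Ohsugi and Hibi \cite{OH} intersect all reduced lexicographic bases, while Ojeda and Vigneron-Tenorio \cite{OV} need only $n$ reverse lexicographic ones. Descriptions in terms of fibers were given in \cite{CKT,KO}. The most general result known to us is due to Charalambous, Thoma and Vladoiu \cite{CTV}. Let $M_I$ be the ideal generated by the monomials that occur in elements of $I$, and let $S$ be a set of pairwise non-proportional binomials generating $I$. By \cite[Theorem 3.3]{CTV}, an element of $S$ is indispensable if and only if its two monomials are minimal generators of $M_I$ and occur in no other element of $S$. This gives a polynomial time algorithm. The same authors show that the classes of fibers which contain minimal generators, the \emph{Markov fibers}, depend only on $I$ \cite[Theorem 1.12]{CTV}. They also give a second algorithm, which decides whether $I$ is generated by indispensable binomials. Its first step reduces $S$ to a minimal generating set, and its running time is not estimated.

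In Section 1 we extend the criterion of \cite{CTV} to every ideal and every generating set, see Theorem~\ref{criterion}. The role of the binomials is taken by the \emph{circuits}, the elements of minimal support.

In Section 2 we determine how far the polynomial time algorithm extends. It works for every ideal if the generators are circuits, and for every generating set if the ideal is binomial, see Theorem~\ref{algthm}. With neither hypothesis the problem is EXPSPACE-complete, see Corollary~\ref{sharp}. We also settle the complexity of the problem solved by the second algorithm of \cite{CTV}. For pure binomials it is polynomial in degree at most two, EXPSPACE-complete from degree three on, and PSPACE-complete for homogeneous generators, see Theorem~\ref{unique}. The EXPSPACE bounds rest on the theorem of Mayr and Meyer \cite{MM}.

That method gives nothing for toric ideals, where ideal membership is a linear condition. Cifuentes and Onn \cite{CO} proved several problems on toric ideals hard when only the matrix is given. However, a basis of the ideal may carry much more information than the matrix. For instance, integer programming becomes polynomial once the Graver basis is part of the input \cite[Chapter 3]{On}. A hardness proof in our setting must produce toric ideals with intractable fibers \emph{together with} complete generating sets of polynomial size. Section 3 provides a tool for this, see Theorem~\ref{completion}. In Section 4 we use it to prove that, unless $\mathrm{NP}=\mathrm{RP}$, a given Markov basis cannot be made minimal in polynomial time. Under the same assumption it does not allow one to recognize Markov fibers, or to decide integer feasibility, in polynomial time. See Theorem~\ref{toric} and Corollary~\ref{toriccor}. Two questions on toric ideals that we do not settle are stated in Remark~\ref{open}.

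\section{Indispensable Polynomials of an Arbitrary Ideal}

In this section $I$ is any nonzero ideal of $R$. We write $\supp(f)$ for the set of monomials occurring in $f$. If $C$ is a set of monomials, $f|_C$ is the sum of the terms of $f$ whose monomials lie in $C$. We write $G(M_I)$ for the set of minimal monomial generators of $M_I$.

A generator $f$ can always be traded for $x_1f$ and $(1-x_1)f$, so indispensability makes sense only within a restricted class of generating sets. We use polynomials of minimal support. These are familiar from the theory of Gr\"obner bases and from tropical algebra, see \cite{CS,MR}.

\begin{defn}
A nonzero $f\in I$ is a \emph{circuit} of $I$ if no nonzero element of $I$ has support properly contained in $\supp(f)$. A polynomial is \emph{indispensable} for $I$ if each generating set of $I$ that consists of circuits contains a nonzero scalar multiple of it.
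\end{defn}

\begin{lem}\label{circuits}
Circuits with the same support are proportional. Every $g\in I$ is a linear combination of circuits whose supports lie in $\supp(g)$. In particular, $I$ is generated by circuits.
\end{lem}

\begin{proof}
Let $0\ne g\in I$. There is a circuit $f$ with $\supp(f)\subset\supp(g)$, and for any such $f$ a suitable $g-cf$ has smaller support than $g$. If $g$ is a circuit, this difference is zero. In general we use induction on $|\supp(g)|$.
\end{proof}

\begin{defn}
Let $V_I=\{g|_{G(M_I)}:\ g\in I\}$, a finite dimensional vector space. A \emph{block} of $I$ is a nonzero $f\in V_I$ such that $g|_{\supp(f)}\in\K f$ for all $g\in V_I$, or equivalently for all $g\in I$.
\end{defn}

The blocks can be read from any generating set. For binomials, the first half of the next lemma is \cite[Lemma 2.1]{CTV}.

\begin{lem}\label{span}
If $S$ generates $I$, then the monomials occurring in $S$ generate $M_I$, and the polynomials $f|_{G(M_I)}$, $f\in S$, span $V_I$.
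\end{lem}

\begin{proof}
Let $g=\sum h_if_i$ with $f_i\in S$. Each monomial of $g$ is a multiple of a monomial of some $f_i$. The monomials of $(h_i-h_i(0))f_i$ are proper multiples of monomials of $f_i$. Hence $g|_{G(M_I)}=\sum h_i(0)\,f_i|_{G(M_I)}$.
\end{proof}

\begin{thm}\label{criterion}
Let $I$ be an ideal and $f$ a nonzero polynomial. The following are equivalent:
\begin{enumerate}
\item[(a)] $f$ is indispensable for $I$;
\item[(b)] $f$ is a block of $I$ and $f\in I$.
\end{enumerate}
If $f$ belongs to a generating set $S$ of pairwise non-proportional circuits, they are also equivalent to:
\begin{enumerate}
\item[(c)] $\supp(f)\subset G(M_I)$, and no monomial of $f$ occurs in another element of $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $C=\supp(f)$.

(a)$\Rightarrow$(b). By Lemma~\ref{circuits}, $f$ is a circuit. Let $J$ be the ideal generated by the circuits not proportional to $f$. Then $J+(f)=I$ and $J\neq I$, so $f\notin J$. Lemma~\ref{circuits} also gives
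\begin{equation}\label{star}
g\in I,\ \ C\not\subset\supp(g)\quad\Longrightarrow\quad g\in J.
\end{equation}
Let $g\in I$ and $x^{\bf u}\in C$, and choose $c\in\K$ so that $x^{\bf u}$ does not occur in $g-cf$. Then $g-cf\in J$ by \eqref{star}. Since $f\notin J$, only one scalar has this property, so $c$ is the same for all $x^{\bf u}\in C$. It follows that $g|_C=cf$, that $I=\K f+J$, and that $g|_C=0$ whenever $g\in J$.

It remains to prove that $C\subset G(M_I)$. A monomial of least degree in $C$ does not occur in $x_if$, so $x_if\in J$ by \eqref{star}. Hence $x_iI\subset J$ for all $i$. A monomial of $C$ outside $G(M_I)$ would occur in $x^{\bf w}g$ for some $g\in I$ and ${\bf w}\ne{\bf 0}$. This is impossible because $x^{\bf w}g\in J$.

(b)$\Rightarrow$(a). If $g\in I$ and $g|_C\neq0$, then $g|_C$ is a nonzero multiple of $f$, so $C\subset\supp(g)$. If moreover $g$ is a circuit, then $\supp(g)=C$ because $f\in I$, and thus $g\in\K f$. By Lemma~\ref{span}, every generating set contains some $g$ with $g|_C\ne0$.

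The same argument proves (b)$\Rightarrow$(c), and (c)$\Rightarrow$(b) follows from Lemma~\ref{span}.
\end{proof}

\begin{ex}
a) Let $I$ be generated by any set of $t\times t$ minors of a matrix of distinct variables. These minors have disjoint supports and the same degree, so they are blocks. Hence they form the only minimal generating set of circuits of $I$, up to scalars. The same holds for permanents.

b) The only block of $(x-y+x^2)$ is $x-y$, up to a scalar. It does not lie in the ideal, so this ideal has no indispensable polynomial.
\end{ex}

The membership condition in (b) is automatic for blocks with many terms. It follows that our definition agrees with the usual one for binomials.

\begin{cor}\label{tnomial}
Suppose that $I$ can be generated by polynomials with at most $t$ terms. Then each block with at least $t$ terms belongs, up to a scalar, to every such generating set. If $I$ is a binomial ideal, its indispensable binomials in the sense of \cite{CTV} are exactly its blocks with two terms.
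\end{cor}

\begin{proof}
Let $f$ be a block with support $C$, where $|C|\ge t$. By Lemma~\ref{span}, a generating set contains some $g$ with $g|_C=cf\ne0$. If $g$ has at most $t$ terms, then $g=cf$.

Now let $I$ be a binomial ideal, and let $B\in I$ be a binomial which is not a block. By Theorem~\ref{criterion}, some generating set $S$ of circuits contains no multiple of $B$. A reduced Gr\"obner basis of $I$ consists of polynomials with at most two terms \cite[Proposition 1.1]{ES}. So the normal form of a monomial is a scalar multiple of a monomial, and therefore circuits have at most two terms. Suppose that $S$ contains a monomial $x^{\bf w}$. Then $\K\neq\mathbb F_2$, since over $\mathbb F_2$ all binomials vanish at $(1,\ldots,1)$. Replace $x^{\bf w}$ by $x^{\bf w}(1-x_1^N)$ and $x^{\bf w}(1-cx_1^N)$, where $c\ne0,1$ and $N$ is large. In this way we reach a binomial generating set with no multiple of $B$.
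\end{proof}

If $S$ consists of pairwise non-proportional binomials, then by Lemma~\ref{span} an element of $S$ is a block exactly when it satisfies (c). Thus Corollary~\ref{tnomial} contains \cite[Theorem 3.3]{CTV}. The counting criterion \cite[Corollary 3.6]{CTV} extends as follows.

\begin{cor}
Let $S$ be a minimal generating set of $I$ consisting of circuits. Then $I$ is generated by indispensable polynomials if and only if $|G(M_I)|=\sum_{f\in S}|\supp(f)|$.
\end{cor}

\begin{proof}
By minimality, the first condition says that every $f\in S$ is indispensable. Since $G(M_I)\subset\bigcup_{f\in S}\supp(f)$, the second says that every $f\in S$ satisfies (c).
\end{proof}

\section{Computing Indispensable Polynomials}

Polynomials are given as lists of terms, with exponents in binary. Over a general field we count each field operation as one step. Over $\Q$ and over finite fields, the polynomial bounds below also hold for bit operations.

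\begin{algorithm}[h]
\caption{Computing the blocks of an ideal}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Arbitrary polynomials $f_1,\ldots,f_s$.
\ENSURE The blocks of $I=(f_1,\ldots,f_s)$, up to scalars.
\STATE Find the set $G$ of monomials in $\bigcup_i\supp(f_i)$ that are minimal under divisibility.
\STATE Bring the coefficient matrix of $f_1|_G,\ldots,f_s|_G$ to reduced row echelon form.
\STATE Return the nonzero rows whose support meets the support of no other row.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{algthm}
Algorithm~\ref{alg} is correct and runs in polynomial time. Consequently the following can be computed in polynomial time:
\begin{enumerate}
\item[(a)] the indispensable binomials of a binomial ideal, from any generating set;
\item[(b)] the indispensable polynomials of any ideal, from a generating set of circuits.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma~\ref{span}, $G=G(M_I)$ and the nonzero rows form a basis of $V_I$. So every returned row is a block. Conversely, if $f$ is a block, then $V_I=\K f\oplus V'$, where no element of $V'$ involves a monomial of $f$. The reduced echelon basis of $V_I$ then consists of a multiple of $f$ and the reduced echelon basis of $V'$, so this multiple is returned. The algorithm uses only pairwise divisibility tests and Gaussian elimination. Parts (a) and (b) follow from Corollary~\ref{tnomial} and Theorem~\ref{criterion}.
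\end{proof}

\begin{ex}
Let $f_1=x^2+y^2-xz-yz$ and $f_2=y^2-xz+xf_1$. Then $G=\{x^2,y^2,xz,yz\}$, $f_1|_G=f_1$ and $f_2|_G=y^2-xz$. The algorithm returns $x^2-yz$ and $y^2-xz$.
\end{ex}

We turn to lower bounds. A \emph{move} by a pure binomial $x^{\bf u}-x^{\bf v}$ replaces a monomial $x^{\bf w}x^{\bf u}$ by $x^{\bf w}x^{\bf v}$, or conversely. We use two results of \cite{MM}. First, a pure binomial lies in the ideal generated by a set $S$ of pure binomials if and only if its monomials are joined by a sequence of moves from $S$. Second, deciding this, which is the word problem for commutative semigroups, is EXPSPACE-complete.

The next construction turns any instance of the word problem into one whose relations are all indispensable. As in \cite{MM}, extra variables serve as control states. Let $J=(\ell_1-r_1,\ldots,\ell_s-r_s)$, where $s\ge1$ and the $\ell_i,r_i$ are monomials different from $1$. Let $u\ne v$ be monomials different from $1$. With new variables $h_1,\ldots,h_{2s},y_0,y_1$, put $g=h_1y_0y_1(u-v)$ and
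\[
S_J=\{h_{2i-1}\ell_i-h_{2i}r_i:\ 1\le i\le s\}\cup\{y_{t\bmod 2}\,(h_t-h_{t+1}):\ 1\le t<2s\}.
\]

\begin{lem}\label{antichain}
The monomials of the elements of $S_J$ are distinct, and none divides another. The monomials of $g$ are proper multiples of one of them. Moreover, $g\in(S_J)$ if and only if $u-v\in J$.
\end{lem}

\begin{proof}
Each monomial of $S_J$ contains exactly one $h_t$. For fixed $t$, the cofactors are one of the $\ell_i,r_i$, and $y_0$ and $y_1$ at most once each. This proves the first claim. The monomials of $g$ are proper multiples of $h_1y_1$. Modulo $(S_J)$ we have $y_0y_1h_t\equiv y_0y_1h_1$ for all $t$, so $h_1y_0y_1J\subset(S_J)$. Conversely, setting all new variables equal to $1$ maps $(S_J)$ into $J$ and $g$ to $u-v$.
\end{proof}

\begin{thm}\label{unique}
Consider the problem of deciding, for a finite set $S$ of pure binomials, whether $(S)$ is generated by indispensable binomials.
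\begin{enumerate}
\item[(a)] It is EXPSPACE-complete, even if all elements of $S$ have degree at most $3$.
\item[(b)] It is PSPACE-complete if all elements of $S$ are homogeneous.
\item[(c)] It is solvable in polynomial time if all elements of $S$ have degree at most $2$.
\end{enumerate}
\end{thm}

\begin{proof}
We can compute the set $S'\subset S$ of indispensable binomials in polynomial time. The question is whether $S\subset(S')$.

(a) The upper bound follows from \cite{MM}. For the lower bound, take an instance $J,u,v$ of the word problem with $u\neq v$ and $J\ne0$. Multiplying all monomials by a new variable makes them different from $1$ and does not change the answer. Next we name these monomials by new variables, using binomials of the form $t-t't''$ and repeated squaring. So we may assume that $u,v$ are variables and that the $\ell_i,r_i$ have degree $1$ or $2$. With two more variables $a,b$, let
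\[
S_1=S_J\cup\{a-y_0y_1u,\ b-y_0y_1v\},\qquad S=S_1\cup\{h_1a-h_1b\}.
\]
The monomials of $S_1$ are still distinct and none divides another, while $h_1a$ and $h_1b$ are proper multiples of $a$ and $b$. By Lemma~\ref{span} and Corollary~\ref{tnomial}, $S'=S_1$. Eliminating $a$ and $b$ shows that $h_1a-h_1b\in(S_1)$ if and only if $g\in(S_J)$. By Lemma~\ref{antichain}, this holds if and only if $u-v\in J$.

(b) Moves by homogeneous binomials preserve the degree. So a sequence of moves can be guessed in polynomial space, and Savitch's theorem gives the upper bound.

For the lower bound we use the standard encoding of machines by binomials, cf.\ \cite{Ma}. Consider a deterministic Turing machine confined to polynomially many cells, with a unique accepting configuration, which has no successor. Take a variable for each pair (state, cell) and each pair (symbol, cell). Configurations become monomials of one degree, and transitions become homogeneous quadratic binomials $\ell_i-r_i$. A move takes a configuration to its successor or to a predecessor. By determinism, the set of configurations that lead to acceptance is closed under both. So if $u$ and $v$ are the initial and the accepting configuration, $u-v\in J$ exactly when the machine accepts. The set $S=S_J\cup\{g\}$ is homogeneous and has $S'=S_J$, and Lemma~\ref{antichain} applies.

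(c) Put $I=(S)$. The monomials of $S'$ lie in $G(M_I)$, so none of them is $1$. Give weight $2$ to the variables that belong to $G(M_I)$ and weight $1$ to the others. A variable in $G(M_I)$ divides no other element of $G(M_I)$. Hence all monomials of $S'$ have weight $2$, and moves from $S'$ preserve the weight. The monomials of $S$ have weight at most $4$. It is therefore enough to search a graph on the $O(n^4)$ monomials of weight at most $4$.
\end{proof}

The same construction shows that the hypotheses of Theorem~\ref{algthm} (a) and (b) cannot both be dropped.

\begin{cor}\label{sharp}
Over $\Q$, it is EXPSPACE-complete to decide whether a given binomial is indispensable for the ideal generated by given polynomials.
\end{cor}

\begin{proof}
Ideal membership over $\Q$ is in EXPSPACE \cite{Ma}, so the upper bound follows from Theorem~\ref{criterion} and Algorithm~\ref{alg}. For the lower bound let $I=(S_J,\ a-b+g)$, with new variables $a,b$. By Lemmas~\ref{span} and~\ref{antichain}, $a-b$ is a block of $I$. So it is indispensable if and only if $g\in I$. Substituting $b-g$ for $a$ shows that this is equivalent to $g\in(S_J)$.
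\end{proof}

\section{Toric Ideals with Small Generating Sets}

Let $A=(a_1,\ldots,a_n)$ be a configuration of integer vectors, with repetitions allowed. The \emph{$A$-degree} of $x^{\bf u}$ is $\sum u_ja_j$, and the \emph{fiber} $F_b$ is the set of monomials of $A$-degree $b$. It is nonempty exactly when $b$ lies in the semigroup $\N A$. The toric ideal $I_A$ is generated by the differences of monomials in the same fiber. A set $S\subset I_A$ of pure binomials generates $I_A$ if and only if its moves connect every fiber \cite{DS}.

A pure binomial of $I_A$ is \emph{short} if its ordinary degree is at most $4$, and a \emph{short move} is a move by such a binomial. The short binomials can be listed in polynomial time. For a nonnegative vector $b$ we write $|b|$ for the sum of its entries.

Our constructions use a small set of vectors in which every element is a sum of two elements, and yet no short sum vanishes. Sets with the first property are called sum-full, and some sum of their elements always vanishes \cite{LNP}.

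\begin{defn}
Let $m\ge3$, and let $\sigma_i$, $i\in\Z/m\Z$, be the standard basis of $\Z^m$. We call $\sigma_i$ a \emph{mark} and $\rho_i=\sigma_i-2\sigma_{i+1}$ a \emph{record}. A \emph{label} is a pair consisting of a record and a mark. In formulas it stands for their sum. We write $\Lambda_m$ for the set of the $m^2$ labels.

To \emph{split} a mark $\sigma_j$ is to replace it by $\sigma_{j+1}$ and to create the new label $(\rho_j,\sigma_{j+1})$. An \emph{exchange} is a replacement
\[
\rho_i,\ \sigma_{i+1},\ \sigma_{i+1},\ \sigma_j\quad\longmapsto\quad \rho_j,\ \sigma_{j+1},\ \sigma_{j+1},\ \sigma_i .
\]
Both operations preserve the sum of all records and marks.
\end{defn}

\begin{lem}\label{labels}
\begin{enumerate}
\item[(a)] A sum of at least one and fewer than $m$ labels is not zero.
\item[(b)] Two multisets of records and marks with the same sum and the same number of records are joined by a sequence of exchanges.
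\end{enumerate}
\end{lem}

\begin{proof}
If a multiset contains $k_i$ copies of $\rho_i$ and $d_i$ copies of $\sigma_i$, the $i$-th coordinate of its sum is $d_i+k_i-2k_{i-1}$.

(a) If the sum is zero, then $k_i>0$ implies $k_{i-1}>0$. So all $k_i$ are positive, and there are at least $m$ labels.

(b) Let the multisets be $(k,d)$ and $(k',d')$, and put $\delta=k-k'$. Then
\[
d_t\ \ge\ d_t-d'_t=2\delta_{t-1}-\delta_t\qquad\text{for all }t.
\]
If $\delta=0$, the multisets are equal. Otherwise $\delta$ has entries of both signs, since they add up to zero. Going around the cycle we find $i$ with $\delta_i>0\ge\delta_{i+1}$ and $j$ with $\delta_{j-1}\ge0>\delta_j$. Then $k_i\ge1$, $d_{i+1}\ge2$ and $d_j\ge1$. If $j=i+1$, then even $d_j\ge3$. So the displayed exchange can be applied to $(k,d)$. It lowers $\sum_t|\delta_t|$ by $2$, and induction completes the proof.
\end{proof}

The variables below have places that hold an arbitrary record or an arbitrary mark, which contributes additively to the $A$-degree. Transposing two records, transposing two marks and performing an exchange each alter at most four factors of a monomial. Hence all three are short moves.

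Fix a set $E$ of coordinates. We call a vector \emph{small} if its coordinates in $E$ are at most $1$. The next theorem enlarges a configuration so that the fibers of small degree stay as they are, while all other fibers are connected by an explicit list of binomials.

\begin{thm}\label{completion}
Let $A=(a_1,\ldots,a_n)\subset\N^D$. Suppose that each $a_j$ is small and has a nonzero coordinate in $E$. In time polynomial in $n$, $D$ and $\max_j|a_j|$, one can construct a configuration $A^+\subset(\N^D\setminus\{0\})\times\Z^m$ that extends $(a_1,0),\ldots,(a_n,0)$, and a set $S^+\subset I_{A^+}$ of pure binomials, such that:
\begin{enumerate}
\item[(a)] if $b\in\N A$ is small, the fiber of $(b,0)$ for $A^+$ equals the fiber of $b$ for $A$, and no element of $S^+$ has $A^+$-degree $(b,0)$;
\item[(b)] $S^+$ connects every other fiber of $A^+$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $m=3+|E|\max_j|a_j|$, and let $e_1,\ldots,e_D$ be the unit vectors of $\N^D$. The variables of $A^+$ and their degrees are
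\[
\begin{array}{lll}
x_j & (a_j,\ 0) & 1\le j\le n,\\
s_{\gamma,\lambda} & (e_\gamma,\ \lambda) & 1\le\gamma\le D,\ \lambda\in\Lambda_m,\\
p_{\gamma,\lambda,\lambda',i} & (2e_\gamma,\ \lambda+\lambda'+\sigma_i-\sigma_0) & \gamma\in E,\ \lambda,\lambda'\in\Lambda_m,\ i\in\Z/m\Z.
\end{array}
\]
Thus an $s$-variable holds one record and one mark, and a $p$-variable holds two records and three marks. The set $S^+$ consists of three families.
\begin{enumerate}
\item[(1)] All short binomials in the $s$- and $p$-variables.
\item[(2)] For each $s$- or $p$-variable $\xi$ and each $j$, one binomial $\xi x_j-\xi'\prod s_{\gamma,\lambda}$. To form it, split a mark of $\xi$ successively $|a_j|$ times, which turns $\xi$ into $\xi'$. Put the new labels on $s$-variables whose vectors $e_\gamma$ add up to $a_j$.
\item[(3)] For each pair $j\le k$ such that $a_j+a_k$ is not small, one binomial $x_jx_k-p_{\gamma,\lambda,\lambda',i}\prod s_{\gamma',\lambda''}$. To form it, choose $\gamma\in E$ with $a_j+a_k\ge2e_\gamma$. Split $\sigma_0$ successively $|a_j+a_k|$ times. Put the final mark $\sigma_i$ and two of the labels on the $p$-variable. Put the other labels on $s$-variables whose vectors $e_{\gamma'}$ add up to $a_j+a_k-2e_\gamma$.
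\end{enumerate}
Since splitting preserves sums, $S^+\subset I_{A^+}$. The time bound is clear.

(a) A small $b\in\N A$ is a sum of at most $|E|$ of the $a_j$, so $|b|<m$. A monomial of degree $(b,0)$ has no $p$-variable, because $b$ is small. It has at most $|b|$ factors that are $s$-variables, and their labels add up to zero. By Lemma~\ref{labels}(a) it has none. This proves the first claim. The second follows because every element of $S^+$ involves an $s$- or $p$-variable.

(b) Consider a monomial in any other fiber, of degree $(b,\beta)$. If it involves only $x$-variables, then $\beta=0$ and $b\in\N A$, so $b$ is not small. Two of its factors then share a coordinate in $E$, and a move (3) applies. So we may assume that the monomial has an $s$- or $p$-variable. Moves (2) now remove all $x$-variables. Next we apply the short moves
\[
s_{\gamma,\lambda}\,s_{\gamma,\lambda'}\longmapsto p_{\gamma,\lambda,\lambda',0}\qquad(\gamma\in E)
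\]
as long as possible.

In the resulting monomial, the numbers of $s$-variables and of $p$-variables with a given first index $\gamma$ depend only on $b$. Let $\omega$ be the total number of $p$-variables. The monomial holds $|b|$ records, and its records and marks add up to $\beta+\omega\sigma_0$. By Lemma~\ref{labels}(b), any two such monomials in the fiber are joined by exchanges and transpositions. These are moves (1).
\end{proof}

\section{Minimal Generating Sets of Toric Ideals}

By Theorem~\ref{completion} we need to control only the fibers of small degree. We build these from set systems. Let $T_1,\ldots,T_N$ be nonempty subsets of a finite set $U$. A \emph{packing} is a subfamily of pairwise disjoint sets, and an \emph{exact cover} is a packing with union $U$. We call the system \emph{rigid} if
\begin{enumerate}
\item[(R1)] distinct packings have distinct unions, and
\item[(R2)] $U$ is not a union of three sets, each of which is a $T_j$ or a singleton.
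\end{enumerate}

\begin{lem}\label{sat}
From a $3$-CNF formula $\varphi$ one can construct in polynomial time a set system that has an exact cover if and only if $\varphi$ is satisfiable. It is rigid whenever $\varphi$ has at most one satisfying assignment.
\end{lem}

\begin{proof}
We may assume that every variable occurs in a clause and, by repeating clauses, that there are at least four clauses. Let $P$ be the set of all pairs $p=(c,v)$, where $c$ is a clause and $v$ is any variable. Let $X_p$ consist of $v$ and the variables of $c$. Put
\[
U=P\cup\{(w,p,q):\ p,q\in P,\ p\ne q,\ w\in X_p\cap X_q\}.
\]
For each $p=(c,v)$ and each $\alpha:X_p\to\{0,1\}$ that satisfies $c$, take the set
\[
T_{p,\alpha}=\{p\}\cup\{(w,p,q)\in U:\ \alpha(w)=1\}\cup\{(w,q,p)\in U:\ \alpha(w)=0\}.
\]
Two sets $T_{p,\alpha}$ and $T_{q,\alpha'}$ are disjoint exactly when $p\ne q$ and $\alpha,\alpha'$ agree on $X_p\cap X_q$. So a packing is a compatible choice of assignments indexed by a subset $P'\subset P$, and it covers $U$ exactly when $P'=P$. This proves the first claim. Condition (R2) holds because each set contains one element of $P$, and $|P|\ge4$.

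Suppose that two distinct packings have the same union. They have the same $P'$, and for some $p\in P'$ they give different values to some $w\in X_p$. If there were $q\notin P'$ with $w\in X_q$, then $(w,p,q)$ would lie in exactly one of the two unions. Hence $P'$ contains $(c,w)$ for every clause $c$. Both packings therefore define satisfying assignments of $\varphi$, and these differ at $w$. This proves (R1) when $\varphi$ has at most one satisfying assignment.
\end{proof}

We now attach a configuration $A$ to a set system satisfying (R2). Let $d=|U|$, $m=d+1$ and $E=U\cup\{*\}$, where $*$ is a new element. Degrees lie in $\Z^E\times\Z^m\times\Z^m\times\Z$, and ${\bf 1}_W$ is the indicator vector of $W\subset E$. The variables and their $A$-degrees are
\[
\begin{array}{lll}
x_{j,c} & ({\bf 1}_{T_j},\ 0,\ 0,\ c) & 0\le c\le|T_j|,\\
y_{u,\lambda,\lambda',c} & (e_u,\ \lambda,\ \lambda',\ c) & u\in U,\ c\in\{0,1\},\\
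z^L_i & (e_*,\ \sigma_i-\sigma_0,\ 0,\ 0) & i\in\Z/m\Z,\\
z_t & (e_*,\ 0,\ 0,\ -t) & 0<t<d,\\
z^R_i & (e_*,\ 0,\ \sigma_i-\sigma_0,\ -d) & i\in\Z/m\Z.
\end{array}
\]
Here $\lambda,\lambda'\in\Lambda_m\cup\{0\}$ are not both $0$, and $0$ stands for an absent label. We call the two factors $\Z^m$ the \emph{left} and the \emph{right side}. So a $y$-variable holds a label on at least one side, $z^L_i$ holds the left mark $\sigma_i$, and $z^R_i$ holds the right mark $\sigma_i$. The index $c$ is the \emph{color}. The variables $z^L_i$, $z_t$ and $z^R_i$ have \emph{level} $0$, $t$ and $d$, respectively. We put $z_0=z^L_0$ and $z_d=z^R_0$, and call a monomial \emph{neutral} if one of $z_0,\ldots,z_d$ divides it.

Let $S_0$ consist of all short binomials of $I_A$, together with the following analogue of family (2). For each variable $\xi$, each mark that it holds, and each $x_{j,c}$, take one binomial
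\begin{equation}\label{dissolve}
\xi\,x_{j,c}-\xi'\prod_{u\in T_j}y_{u,\lambda_u,\lambda'_u,c_u}\ \in I_A .
\end{equation}
To form it, split that mark $|T_j|$ times, put the new labels on the same side of the $y$-variables and $0$ on the other side, and choose colors with $\sum c_u=c$.

Finally let $b_0=({\bf 1}_E,0,0,0)$. Splitting $\sigma_0$ successively $d$ times gives labels $\lambda_u$, $u\in U$, with $\sigma_d+\sum\lambda_u=\sigma_0$. So both monomials of
\[
B=z^L_d\prod_{u\in U}y_{u,\lambda_u,0,0}-z^R_d\prod_{u\in U}y_{u,0,\lambda_u,1}
\]
lie in $F_{b_0}$. By (R2), every monomial in $F_{b_0}$ has at least five factors. Hence no element of $S_0$ has $A$-degree $b_0$.

\begin{prop}\label{twosides}
Suppose that the set system is rigid.
\begin{enumerate}
\item[(a)] $S_0$ connects $F_b$ for every small $b\in\N A$ other than $b_0$.
\item[(b)] If there is an exact cover, $S_0$ connects $F_{b_0}$, and $z_1$ occurs in $F_{b_0}$.
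\item[(c)] If there is none, $F_{b_0}$ has two components under $S_0$, each containing one monomial of $B$. No variable occurs in both components, and $z_1$ occurs in neither.
\end{enumerate}
\end{prop}

\begin{proof}
Let $b=({\bf 1}_W,\beta,\beta',\kappa)$ and $w=|W\cap U|$. In a monomial of $F_b$, the sets of the $x$-variables and the elements of the $y$-variables partition $W\cap U$. If $*\notin W$, there is no $z$-variable and the colors add up to $\kappa$. If $*\in W$, there is exactly one $z$-variable. Its level $t$ is called the level of the monomial, and the colors add up to $\kappa+t$. Thus
\begin{equation}\label{range}
0\le\kappa+t\le w .
\end{equation}

\emph{Step 1. Two monomials of $F_b$ are connected if $*\notin W$, or if they have the same level.}

Call the left side \emph{active} if $\beta\ne0$ or the level is $0$. Call the right side active if $\beta'\ne0$ or the level is $d$. On an active side each of the two monomials holds a mark. On an inactive side its labels add up to zero and number at most $d<m$. By Lemma~\ref{labels}(a) it has no label there.

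If neither side is active, there are no $y$-variables. By (R1) the two monomials use the same packing. They differ only in their colors, which can be adjusted one unit at a time by short moves.

Suppose that some side is active. Moves \eqref{dissolve} remove all $x$-variables. If a $y$-variable lacks a label on an active side, we give it one by splitting a mark on that side, which is a short move. Now both monomials have one $y$-variable for each $u\in W\cap U$, with labels exactly on the active sides. On each active side they hold $w$ records, and their records and marks have the same sum. By Lemma~\ref{labels}(b), exchanges and transpositions make the records and marks agree. Then we adjust the colors.

\emph{Step 2. If $F_b$ contains a neutral monomial, it is connected.}

Replacing $z_t$ by $z_{t+1}$ while raising one color by $1$ is a short move. It is available if $t<d$ and $\kappa+t<w$, and the move in the opposite direction is available if $t>0$ and $\kappa+t>0$. So from a neutral monomial we reach every level $t\in\{0,\ldots,d\}$ that satisfies \eqref{range}. Now Step 1 applies.

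\emph{Step 3. If $F_b$ is not connected, then $b=b_0$.}

By Steps 1 and 2, $F_b$ has no neutral monomial, and it has monomials of both levels $0$ and $d$. By \eqref{range}, $\kappa\ge0$ and $\kappa+d\le w\le d$. So $\kappa=0$ and $W=E$. A monomial of level $d$ expresses $\beta$ as a sum of at most $d$ labels, and a monomial of level $0$ does the same for $\beta'$. By splitting marks, each of $\beta,\beta'$ that is nonzero becomes a sum of exactly $d$ labels. If $(\beta,\beta')\ne(0,0)$, we obtain a neutral monomial $z_0\prod_{u\in U}y_{u,\lambda_u,\lambda'_u,0}$ in $F_b$, a contradiction. This proves (a).

By Lemma~\ref{labels}(a), a neutral monomial of $F_{b_0}$ has no $y$-variable, so its sets form an exact cover. Conversely, an exact cover gives neutral monomials of all levels in $F_{b_0}$. With Step 2 this proves (b).

If there is no exact cover, only the levels $0$ and $d$ occur in $F_{b_0}$, and each of them is connected by Step 1. At level $0$ all colors are $0$, and at level $d$ all colors are maximal. So the two levels have no variable in common. A move on $F_{b_0}$ by a binomial whose $A$-degree is not $b_0$ leaves some variable in place. Hence $S_0$ does not join the two levels, which proves (c).
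\end{proof}

\begin{thm}\label{toric}
From a $3$-CNF formula $\varphi$ one can construct in polynomial time a positively graded configuration $A^+$, a set $S\subset I_{A^+}$ of pure binomials, an element $B\in S$ and a vector $b_1$ with the following property. If $\varphi$ has at most one satisfying assignment, then $S$ generates $I_{A^+}$, and the following are equivalent:
\begin{enumerate}
\item[(a)] $\varphi$ is satisfiable;
\item[(b)] $S\setminus\{B\}$ generates $I_{A^+}$;
\item[(c)] the fiber of $B$ is not a Markov fiber;
\item[(d)] $b_1\in\N A^+$.
\end{enumerate}
\end{thm}

\begin{proof}
Take the set system of Lemma~\ref{sat}, and the corresponding $A$, $S_0$ and $B$. All entries of $A$ are at least $-d$. To each coordinate outside $E$, add $d$ times the sum of the coordinates in $E$. This invertible linear map changes neither the fibers nor the meaning of ``small'', and we keep the name $b_0$ for the image of $b_0$. The entries of $A$ are now nonnegative and polynomially bounded. So Theorem~\ref{completion} gives $A^+$ and $S^+$ in polynomial time. The sum of the coordinates in $\N^D$ is a positive grading. Put
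\[
S=S_0\cup\{B\}\cup S^+,\qquad b_1=(b_0,0)-\deg_{A^+}(z_1).
\]

Assume that $\varphi$ has at most one satisfying assignment, so that the set system is rigid. The fibers in Theorem~\ref{completion}(a) are connected by $S_0\cup\{B\}$, by Proposition~\ref{twosides}. All other fibers are connected by $S^+$. Hence $S$ generates $I_{A^+}$. Moreover, the fiber of $B$ is still $F_{b_0}$, and $B$ is the only element of $S$ of its degree.

If $\varphi$ is satisfiable, then $S_0$ connects $F_{b_0}$, so (b) holds. If not, then by Proposition~\ref{twosides}(c) no move that leaves a variable in place joins the two components of $F_{b_0}$, so (b) fails. By the graded Nakayama lemma, the Markov fibers are those of the degrees in which $I_{A^+}/\mathfrak mI_{A^+}$ is nonzero, where $\mathfrak m$ is the ideal of the variables. As $B$ is alone in its degree, (b) and (c) are equivalent. Finally, (d) says that $z_1$ occurs in $F_{b_0}$, which is equivalent to (a) by Proposition~\ref{twosides}.
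\end{proof}

\begin{cor}\label{toriccor}
Suppose that $\mathrm{NP}\ne\mathrm{RP}$. Given a positively graded configuration $A$ and a Markov basis $S$ of $I_A$, none of the following can be done in polynomial time:
\begin{enumerate}
\item[(a)] deciding whether a given element of $S$ is redundant;
\item[(b)] deciding whether the fiber of a given element of $S$ is a Markov fiber;
\item[(c)] computing a minimal Markov basis of $I_A$;
\item[(d)] deciding, for a given $b$, whether $A{\bf u}=b$ has a solution ${\bf u}\in\N^n$.
\end{enumerate}
Parts {\rm(a)--(c)} hold even for toric ideals that are homogeneous in the standard grading.
\end{cor}

\begin{proof}
Valiant and Vazirani \cite{VV} proved that $\mathrm{NP}=\mathrm{RP}$ if some polynomial time algorithm decides satisfiability correctly on all formulas with at most one satisfying assignment. The usual conversion to $3$-CNF, with one new variable for each gate, preserves the number of satisfying assignments. So Theorem~\ref{toric} gives (a), (b) and (d). The degrees of a minimal Markov basis identify the Markov fibers, which gives (c).

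For the last claim, replace each variable of degree $k$ in the positive grading by a product of $k$ new variables. This repeats coordinates of the lattice $\ker A^+$, which stays saturated. So the image of $S$ generates a toric ideal, now homogeneous in the standard grading. The new polynomial ring is free over the old one, so redundancy of $B$ is unchanged. Binomials of distinct degrees still have distinct degrees, and the proof goes through as before.
\end{proof}

Thus the first step of the second algorithm of \cite{CTV} is intractable even for homogeneous toric ideals. On the other hand, toric ideals do not reach the complexity found in Theorem~\ref{unique}(a). This follows from the usual graph on a fiber, see \cite{CKT,OV}.

\begin{prop}\label{np}
Given a positively graded configuration $A$, a Markov basis $S$ of $I_A$ and a subset $S'\subset S$, deciding whether $S'$ generates $I_A$ is in NP. In particular, so are redundancy of an element of $S$ and generation by indispensable binomials.
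\end{prop}

\begin{proof}
Join two monomials of a fiber if they share a variable or are the monomials of an element of $S'$. If $S'$ generates $I_A$, all these graphs are connected. Conversely, suppose that the two monomials of each element of $S$ are joined by a path. The difference of two monomials of a fiber that share a variable lies in the ideal generated by the elements of $S$ of lower degree. By induction on the degree, $S\subset(S')$. On a shortest path each variable divides at most two monomials, so the path has at most $2n$ vertices. Their exponents are integer points of a polytope given by the input, and so have polynomial size. These paths form a certificate.
\end{proof}

\begin{rem}\label{open}
The reduction of Theorem~\ref{toric} is deterministic, but it starts from formulas with at most one satisfying assignment. So it gives NP-hardness under randomized reductions only, and we do not know a deterministic version. Also, the ideals $I_{A^+}$ are not generated by indispensable binomials, whether or not $\varphi$ is satisfiable. We leave open whether that property can be decided in polynomial time from a Markov basis of a toric ideal.
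\end{rem}

\end{document}
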